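\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Pack}{\operatorname{Cap}}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Precompactness and completion of domains]{Precompactness and completion of domains with lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the inner region of any incomplete Riemannian manifold with a lower Ricci curvature bound, multiplied by a circle, extends to a complete manifold with a uniform lower Ricci curvature bound. With this tool we sharpen Xu's Gromov-Hausdorff precompactness principle for domains. Its exterior collar is replaced by an intrinsic condition that is necessary and sufficient, and the limits are shown to be locally Ricci-limit spaces on an open dense set. After a modification of the domain in a thin boundary layer, no hypothesis on the boundary is needed, and all covering spaces are included. In particular, between two concentric balls one can always choose a domain so that the universal covers are precompact. In dimensions at least $4$ this domain cannot in general be a concentric ball.
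\end{abstract}
\maketitle

\section{Introduction}

Gromov's precompactness theorem \cite{Gr} and the structure theory built on it (\cite{CC96}, \cite{CC97}, \cite{CN}) concern complete manifolds with a uniform lower Ricci curvature bound. Pointed Gromov-Hausdorff limits of such manifolds of a fixed dimension are called \emph{Ricci-limit spaces}. Local questions lead instead to incomplete manifolds, such as domains and universal covers of balls, and for these precompactness can fail. Following work of Sormani-Wei \cite{SW} and Perales-Sormani \cite{PS}, Xu \cite{Xu} proved it for domains that have a uniform exterior collar and are uniformly approximated from inside.

In this paper we determine what is needed in place of the collar, and we identify the local structure of the limits. We then drop both of Xu's hypotheses, and treat an arbitrary domain together with all of its covering spaces.

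\subsection{Precompactness of domains without an exterior collar}
We keep the terminology of \cite{Xu}. Manifolds have dimension $n\ge2$, may be incomplete, and have no boundary unless we say so. A \emph{domain} is a connected subset $W$ of a Riemannian manifold $M$ whose interior $W^\circ$ is dense in it. It carries its length metric $d_W$, and $\partial W$ denotes the boundary of $W^\circ$ in the completion of $(W,d_W)$. We put $\rho=d_W(\cdot,\partial W)$ and $W^\circ_t=\{\rho>t\}$, and write $B_r(x,W)$ for balls of $d_W$. The letter $C$ stands for positive constants depending only on $n$.

Fix $r_0,t_0>0$ and a positive function $s$ with $s(t)\to0$ as $t\to0$. According to \cite[Theorem 1.1]{Xu}, the pointed domains with the following two properties form a precompact family.
\begin{itemize}
\item[(C)] (Collar) The neighborhood $B_{r_0}(W,M)$ has complete closure, and $\Ric\ge-(n-1)$ on it.
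\item[(U)] (Undistorted boundary) For $0<t\le t_0$, every point of $W$ has $d_W$-distance at most $s(t)$ from $W_t^\circ$.
\end{itemize}
Our first theorem assumes nothing outside $W$, and lets the curvature bound deteriorate at any rate near $\partial W$.

\begin{theorem}\label{thm-main}
Let $\kappa$ be a positive function on $(0,\infty)$. Let $\mathcal D=\{(W,d_W,p)\}$ be a family of pointed $n$-dimensional domains satisfying {\rm(U)}, with $\Ric\ge-\kappa(t)$ on $W_t^\circ$ for all $t>0$.
\begin{enumerate}
\item $\mathcal D$ is precompact in the pointed Gromov-Hausdorff topology if and only if the following holds.
\begin{itemize}
\item[(A)] For all $R,t>0$ there is $N$ such that, for each member of $\mathcal D$, $W_t^\circ\cap B_R(p,W)$ is a union of at most $N$ sets, and any two points of the same set are joined in $W^\circ_{1/N}$ by a path of length at most $N$.
\end{itemize}
\item In that case every limit of a sequence in $\mathcal D$ has an open dense subset, each point of which has a neighborhood isometric to a ball in a Ricci-limit space of complete $(n+1)$-manifolds.
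\item Condition {\rm(C)} implies {\rm(A)}. More precisely, if {\rm(C)} holds, $\delta=\min\{1,r_0\}$ and $0<t\le\min\{t_0,\delta\}$, then $B_R(p,W)$ is covered by at most
$$C e^{C(R+s(t))/\delta}(\delta/t)^n$$
balls of radius $s(t)+2t$.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (1) and (3) contain \cite[Theorem 1.1]{Xu}. Example \ref{ex-cone} shows that (A) is strictly weaker than (C), and Theorem \ref{thm-boundary} gives a curvature condition that implies (A). The sufficiency in (1) is close to the precompactness of intrinsic balls of inner regions in \cite[Remark 1.11]{Xu}; the structure statement (2) is the deeper part.

Ambrosio-Nobili-Renzi-Vitillaro \cite{ANRV} recently proved that local $\operatorname{RCD}$ conditions pass to limits. For smooth sequences, (2) says more: the limit is locally isometric to a limit of complete manifolds. Thus local metric and topological properties of Ricci-limit spaces hold on the open dense set without any change in their proofs.
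\end{remark}

\subsection{Precompactness of arbitrary domains and their covering spaces}
Neither (C) nor (U) can simply be deleted from Xu's theorem, and together they do not make the universal covers precompact \cite[Sec.~2]{Xu}. The next two theorems show that all of these failures can be removed inside an arbitrarily thin boundary layer.

For a connected Riemannian manifold $(W,g)$ and $x\in W$, let
$$r_W(x)=\sup\{r>0: \bar B_r(x)\text{ is compact and }\Ric\ge-(n-1)r^{-2}\text{ on }B_r(x)\}.$$
This function is positive and $1$-Lipschitz, or identically infinite. If $\Ric\ge-(n-1)$ on $W$, then $r_W\ge\min\{1,\rho\}$, so that $\{r_W\ge\delta\}$ contains $W^\circ_\delta$ for $\delta\le1$.

\begin{theorem}[Completion]\label{thm-completion}
For every connected Riemannian $n$-manifold $(W,g)$ and every $\delta>0$ there is a smooth function $u:W\to(0,1]$, equal to $1$ on $\{r_W\ge\delta\}$, with the following properties.
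\begin{enumerate}
\item For every $\epsilon>0$ the metric
$$g_\epsilon=u^{-2}g+\epsilon^2u^{2(n-2)}d\theta^2$$
on $W\times S^1$ is complete and has $\Ric\ge-C\delta^{-2}$.
\item For fixed $n$ and $\delta$, the connected Riemannian covers of all the manifolds $(W,u^{-2}g)$, with arbitrary base points, form a precompact family in the pointed Gromov-Hausdorff topology. Every limit is a Ricci-limit space of complete $(n+1)$-manifolds.
\end{enumerate}
\end{theorem}

\begin{remark}
The order $\delta^{-2}$ is optimal among all complete extensions; see Example \ref{ex-order}. For $n=2$ the circle is a direct factor and can be omitted. For $n\ge3$ we do not know whether a uniform extension of dimension $n$ exists.

Conformal completions were constructed by Hochard \cite{Ho} under two-sided sectional curvature bounds, and by Bamler-Cabezas-Rivas-Wilking \cite{BCW} under conditions implying a lower sectional curvature bound. Both rely on Hessian estimates that a Ricci bound does not supply. Here the warped circle cancels the Hessian. This is the cancellation known for time changes of Bakry-\'Emery manifolds (\cite{St}, \cite{HS}, \cite{CMT}), with the weight realized by a warped product as in \cite{Lo}. We combine it with the cut-off functions of Cheeger-Colding \cite{CC96} on all scales, to get completeness with a bound depending only on $n$ and $\delta$.
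\end{remark}

One would prefer not to change the metric tensor at all. This is possible if one passes to a subdomain instead.

\begin{theorem}\label{thm-subdomain}
Let $n\ge3$ and $\delta>0$. Every pointed connected Riemannian $n$-manifold $(W,g,p)$ with $r_W(p)\ge\delta$ contains a domain $U$ with smooth boundary, complete in its length metric, such that
\begin{enumerate}
\item $U\supset\{r_W\ge\delta\}$, and $\pi_1(U,p)\to\pi_1(W,p)$ is an isomorphism;
\item as $(W,g,p)$ varies, the connected covers $(\widehat U,\hat p)\to(U,p)$, with the length metrics lifted from $g$, form a precompact family in the pointed Gromov-Hausdorff topology.
\end{enumerate}
\end{theorem}

The domain $U$ is obtained by removing small disjoint balls from $W$. Its intrinsic diameter is in general infinite.

\subsection{Precompactness of covering spaces of metric balls}
Sormani-Wei \cite[Example 3.2]{SW} showed that universal covers of balls need not subconverge. The known substitutes are the relative $\delta$-covers of \cite{SW} and the normal covers of \cite[Corollary 1.7]{Xu}, which in general are not simply connected. The theorems above apply to universal covers.

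\begin{corollary}\label{cor-balls}
Fix $n\ge2$ and $0<r_1<r_2$. Consider all relatively compact balls $B_{r_2}(p)$ with $\Ric\ge-(n-1)$ in Riemannian $n$-manifolds.
\begin{enumerate}
\item Each $B_{r_2}(p)$ has a complete conformal metric, equal to the given one on $B_{r_1}(p)$, such that the triples $(\widetilde{B_{r_2}(p)},\tilde p,\pi_1(B_{r_2}(p),p))$ are precompact in the pointed equivariant Gromov-Hausdorff topology. In every limit $(Y,y,G)$, the space $Y$ is a Ricci-limit space and $G$ is a Lie group.
\item There are domains $U$ with $B_{r_1}(p)\subset U\subset B_{r_2}(p)$ whose universal covers $(\widetilde U,\tilde p)$, with the length metrics lifted from the given metric, are precompact in the pointed Gromov-Hausdorff topology.
\end{enumerate}
\end{corollary}

The counterexamples in \cite{SW} and \cite{Xu} use specially chosen radii, so one might hope to take for $U$ a ball of a suitable radius. This fails even under positive sectional curvature.

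\begin{theorem}\label{thm-noradius}
For $n\ge4$ there are $0<r_1<r_2$ and pointed manifolds $(M_m,p_m)$ of positive sectional curvature, diffeomorphic to $\R P^n$, such that for every choice of radii $R_m\in[r_1,r_2]$ the sequence $(\widetilde{B_{R_m}(p_m)},\tilde p_m)$ has no precompact subsequence.
\end{theorem}

\subsection{Precompactness of manifolds with boundary}
Let $M$ be a complete connected manifold with smooth boundary. Let $H$ be the trace of the second fundamental form $II$, with the sign that is positive for a Euclidean ball. We write $i_{\partial M}\ge i_0$ if every inward normal geodesic realizes the distance to $\partial M$ on $[0,i_0)$. For such manifolds a lower bound on $H$ can replace the collar.

\begin{theorem}\label{thm-boundary}
Given $n$ and $\lambda,i_0>0$, the pointed complete connected $n$-manifolds with smooth boundary satisfying
$$\Ric\ge-(n-1),\qquad H\ge-\lambda,\qquad i_{\partial M}\ge i_0$$
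form a precompact family in the pointed Gromov-Hausdorff topology. Its limits satisfy Theorem \ref{thm-main}{\rm(2)}.
\end{theorem}

\begin{remark}
This family is closed under passing to covers. Unlike \cite{PS} and \cite[Theorem 1.10]{Xu}, we assume no bound on the intrinsic diameter of an inner region. The precompactness theorems of Wong \cite{Wo}, Huang-Yamaguchi \cite{HY} and Bormann-Tewodrose \cite{BT} do not involve $i_{\partial M}$, but they require control of the least eigenvalue of $II$, whereas we use only its trace. Neither the bound on $H$ nor the bound on $i_{\partial M}$ can be omitted; see Examples \ref{ex-cone} and \ref{ex-slab}.
\end{remark}

Sec.~\ref{sec-examples} contains the examples, including the proof of Theorem \ref{thm-noradius}. Theorem \ref{thm-completion} is proved in Sec.~\ref{sec-completion}. From it we derive Theorems \ref{thm-main} and \ref{thm-boundary} in Sec.~\ref{sec-domains}, and Theorem \ref{thm-subdomain} and Corollary \ref{cor-balls} in Sec.~\ref{sec-covers}.

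\section{Examples}\label{sec-examples}

A set is \emph{$\sigma$-separated} if its points have mutual distances at least $\sigma$. Let $\Pack_\sigma(E)$ be the largest size of a $\sigma$-separated subset of $E$. As usual, limits are required to be proper metric spaces. Gromov's principle \cite{Gr} says that a family of pointed spaces is precompact exactly when $\Pack_\sigma(B_R(p))$ is bounded over the family for all $R,\sigma>0$. In a complete $k$-manifold with $\Ric\ge-(k-1)K$, the Bishop-Gromov inequality gives
\begin{equation}\label{eq-BG}
\Pack_\sigma(B_R(p))\le v_K(2R+\sigma)/v_K(\sigma/2),
\end{equation}
where $v_K(r)$ is the volume of an $r$-ball in the $k$-dimensional space form of curvature $-K$.

\begin{example}\label{ex-cone}
Let $W_k$ be the $k$-fold cover of $\R^2\setminus\{0\}$, based over a point of the unit circle. It is flat and satisfies (U) with $s(t)=t$. For fixed $k$ it satisfies (A), as one sees by moving radially and then along the unit circle. For $k\ge2$ it satisfies (C) in no ambient surface. Indeed, the area of $B_r(x,W_k)$ tends to $k\pi r^2$ as $x$ approaches the puncture, while (C) bounds it by $2\pi(\cosh r-1)$ for small $r$.

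Next consider the universal cover of $\{|x|\ge\epsilon\}\subset\R^2$, for $\epsilon\le1/2$; compare \cite[Example 2.2]{Xu}. It has $i_{\partial M}=\infty$ and $H=-1/\epsilon$. The lifts of the base point are $1$-separated, and at least $1/(2\pi\epsilon)$ of them lie within distance $3$ of a given one. So these covers are not precompact.
\end{example}

\begin{example}\label{ex-order}
Let $W$ be the product of $\R^{n-2}$ with the universal cover of $\R^2\setminus4\delta\mathbb Z^2$. The square grid running midway between the punctures lifts to a $4$-valent tree in $\{r_W\ge2\delta\}$ with edges of length $4\delta$. Suppose that the Riemannian product $\{r_W>\delta\}\times S^1$ is an open subset of a complete manifold with $\Ric\ge-nK$. The vertices of the tree remain $\delta$-separated there, and at least $3^j$ of them lie within distance $4j\delta$ of a given one. Letting $j\to\infty$ in \eqref{eq-BG} gives $8n\delta\sqrt K\ge\log3$.
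\end{example}

\begin{example}\label{ex-slab}
Precompactness under $\Ric\ge-(n-1)$, $|II|\le\lambda$ and a diameter bound is stated in \cite{Wo}. Huang-Yamaguchi \cite[Remark 2.20 and Example 5.1]{HY} showed that the proof has a gap, and raised the question whether the boundaries of such manifolds are precompact. For $n\ge3$, neither the manifolds nor their boundaries are.

Let $(B,g_B)$ be any closed $(n-1)$-manifold, and choose $a>0$ with $\Ric_B\ge-a^2/4$. Give $[-\epsilon,\epsilon]\times B$ the metric $dz^2+\cos^2(az)g_B$. Its Ricci curvature is $(n-1)a^2$ in the direction $\partial_z$, has no mixed terms, and is at least
$$a^2\Bigl(1-\frac1{4\cos^2(az)}-(n-2)\tan^2(az)\Bigr)$$
along $B$. So $\Ric>0$ for small $\epsilon$, and the principal curvatures $-a\tan(a\epsilon)$ of the boundary tend to $0$. As $\epsilon\to0$, the manifold and each boundary component converge to $B$. But closed $(n-1)$-manifolds of diameter at most $1$ do not form a precompact family.
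\end{example}

The last example is a higher-dimensional version of the polygons of Sormani-Wei. We place the faces of a convex body along a Cantor set, so that their distances from the center fill an interval. This device for producing an interval of critical values goes back to Whitney \cite{Wh}, and to Ferry \cite{Fe} for distance functions.

\begin{proof}[Proof of Theorem \ref{thm-noradius}]
Put $\mu=2/5$, so that $8\mu^2>1$, and fix a bijection $e:\{0,\dots,7\}\to\{0,1\}^3$. For a word $a\in\{0,\dots,7\}^m$, let $v_a=\sum_{j=1}^m\mu^je(a_j)\in\R^3$, and let $\xi_a\in\R^n$ be the unit vector in the direction of $(v_a,1,0,\dots,0)$. If $a$ and $b$ first differ in the $j$th place, then $\mu^j/3\le|v_a-v_b|\le3\mu^j$. Hence there is an absolute constant $c_0\in(0,1)$ with
$$c_0\mu^j\le|\xi_a-\xi_b|\le3\mu^j,\qquad\langle\xi_a,\xi_b\rangle>0.$$
Put $c=c_0^2/32$, $\sigma=c\mu^m$ and $\ell_a=1+c\sum_j a_j8^{-j}$. For $a,b$ as above, $|\ell_a-\ell_b|\le8c\mu^{2j}$, and therefore
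\begin{equation}\label{eq-faces}
\ell_b-\ell_a\langle\xi_a,\xi_b\rangle\ge\tfrac12|\xi_a-\xi_b|^2-|\ell_a-\ell_b|\ge8c\mu^{2j}.
\end{equation}
Consider the symmetric convex body and the discs
\begin{align*}
K&=\{x\in\R^n:|x|\le2,\ |\langle x,\xi_a\rangle|\le\ell_a\text{ for all }a\},\\
D_a&=\{\ell_a\xi_a+y:y\perp\xi_a,\ |y|\le\sigma\}.
\end{align*}
For $y$ as in $D_a$ we have $|\langle y,\xi_b\rangle|\le\sigma|\xi_a-\xi_b|\le3c\mu^{2j}$. By \eqref{eq-faces}, $|\langle x,\xi_b\rangle|<\ell_b$ on $D_a$ whenever $b\ne a$. So the discs $\pm D_a$ lie in $\partial K$ and are pairwise disjoint. On the rim of $D_a$ we have $|x|\ge\ell_a+\sigma^2/4$.

Approximate $K\times\{0\}$ in the Hausdorff distance by a smooth, positively curved convex body $K'\subset\R^{n+1}$ that is invariant under $-1$ and under reflection in $\R^n$. Let $M_m=\partial K'/\{\pm1\}$. The upper half of $\partial K'$ is the graph of a small, even, concave function. Let $p=p_m$ be the point over the origin, and let $\varrho:M_m\to\R$ be the norm of the $\R^n$-component. We choose the approximation so close that this function is less than $\sigma^2/100$, and that radial projection from $\partial K$ to the equator of $\partial K'$ moves points by less than $\sigma^2/100$. Following the graph along rays gives
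$$\varrho\le d(p,\cdot)\le\varrho+\sigma^2/100.$$
Let $D_a'\subset M_m$ be the image of $D_a$ under the radial projection. The part of the graph over the line $\R\xi_a$ closes up to a loop $\gamma_a$ at $p$ of length at most $2(\ell_a+\sigma^2/50)$. It crosses $D'_a$ once, transversally, and misses every other $D'_b$.

Let $r\in[r_1,r_2]:=[1+c/2,1+c]$, and let $I$ be the set of words with $r-\sigma^2/8\le\ell_a\le r-\sigma^2/16$. The numbers $\ell_a$ are spaced $c8^{-m}$ apart in $[1,1+c)$, so
$$|I|\ge\tfrac c{16}(8\mu^2)^m-1.$$
For $a\in I$ the loop $\gamma_a$ has length less than $2r$, and so lies in $B_r(p)$, while the rim of $D'_a$ lies outside $B_r(p)$. The mod $2$ intersection number with $D'_a$ is thus a homotopy invariant of loops in $B_r(p)$. It follows that the loops $\gamma_a$, $a\in I$, are pairwise non-homotopic there. Their lifts from $\tilde p$ end at $|I|$ distinct points of $B_3(\tilde p)$. These points are $1$-separated, because a loop at $p$ shorter than $1$ lies in the disc $\{\varrho<1/2\}\subset B_r(p)$. Since $|I|\to\infty$ uniformly in $r$, the theorem follows from Gromov's principle.
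\end{proof}

\section{Completion via cut-off functions and a warped circle}\label{sec-completion}

In this section we prove Theorem \ref{thm-completion}. We need the cut-off functions of Cheeger-Colding \cite[Theorem 6.33]{CC96}. Since our manifolds are incomplete, we include a version of their argument that takes place in a single ball. It uses the Cheng-Yau estimate \cite{CY}: a positive harmonic function $F$ on a relatively compact ball $B_r(y)$ with $r\le1$ and $\Ric\ge-(n-1)$ satisfies $|\nabla F|(y)\le Cr^{-1}F(y)$, with a dimensional constant.

\begin{lemma}\label{lem-cutoff}
If $r_W(x)>\sigma>0$, there is a smooth $\phi:W\to[0,1]$, equal to $1$ on $B_{\sigma/10}(x)$ and to $0$ outside $B_{\sigma/4}(x)$, with $\sigma|\nabla\phi|+\sigma^2|\Delta\phi|\le C$.
\end{lemma}

\begin{proof}
Rescale so that $\sigma=1$, and write $d_y=d(y,\cdot)$. Laplacian comparison gives $c=c(n)$ such that, in the barrier sense, $\Delta d_x\le c$ on $B_1(x)\setminus B_{1/10}(x)$, and $\Delta d_y^2\le c$ on $B_{1/10}(y)$ whenever $d_x(y)\le1/2$. Put $A=400c$, choose $\beta\ge10$ with $\beta^2-c\beta\ge A$, and let $\ell(t)=2e^{-\beta(t-1/10)}-1$. Choose $\eta=\eta(n)\in(0,1/100)$ with $\ell(1/10+2\eta)\ge3/4$.

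Take open sets with smooth, possibly empty, boundaries such that
$$\bar B_{1/10}(x)\subset\Omega_0\subset B_{1/10+\eta}(x),\qquad\bar B_{3/4}(x)\subset\Omega_1\Subset B_1(x).$$
Solve $\Delta f=Af$ on $\Omega=\Omega_1\setminus\overline{\Omega_0}$ with $f=1$ on $\partial\Omega_0$ and $f=0$ on $\partial\Omega_1$, and extend $f$ by $1$ to $\Omega_0$. Then $0\le f\le1$.

We have $(\Delta-A)\ell(d_x)\ge0$ in $\Omega$ and $\ell(d_x)\le f$ on $\partial\Omega$. By the maximum principle, $f\ge3/4$ on $B_{1/10+2\eta}(x)$. If $0.22\le d_x(y)\le1/2$, then $\bar B_{1/10}(y)\subset\Omega$. On this ball $F=1/4+100d_y^2$ satisfies $(\Delta-A)F\le0$, and $F\ge1$ on its boundary. Hence $f(y)\le1/4$.

The function $2+f(y)\cos(\sqrt A\,z)$ is positive and harmonic on $\Omega\times\R$. So $|\nabla f|\le C$ on $\{1/10+2\eta\le d_x\le1/2\}$. Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. Then $\phi=\chi(f)$ on $B_{1/2}(x)$, extended by zero, is as required.
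\end{proof}

Adding up such functions over all scales regularizes $-\log r_W$.

\begin{lemma}\label{lem-w}
Let $r=\min\{1,r_W\}$. There is a smooth $w:W\to[0,\infty)$, vanishing on $\{r_W\ge1\}$, such that $u=e^{-w}$ satisfies
\begin{equation}\label{eq-w}
r/2\le u\le2r,\qquad u|\nabla w|+u^2|\Delta w|\le C.
\end{equation}
\end{lemma}

\begin{proof}
For $j\ge0$ let $V_j=\{r\ge2^{-j}\}$. Fix $j$, put $\sigma=2^{-j-1}$, and choose a maximal $\sigma/10$-separated set $\{x_a\}$ in $V_j$. Let $\phi_a$ be given by Lemma \ref{lem-cutoff} at $x_a$. Then $\sum\phi_a\ge1$ on $V_j$. As $r$ is $1$-Lipschitz, each $\phi_a$ vanishes outside $V_{j+1}$.

If $d(x_a,x_b)\le3\sigma/4$, then $B_{\sigma/20}(x_a)\subset B_{4\sigma/5}(x_b)\subset B_{8\sigma/5}(x_a)$. The balls $B_{\sigma/20}(x_a)$ are disjoint and $r_W(x_a)\ge2\sigma$, so by the Bishop-Gromov inequality there are at most $C$ such $a$ for each $b$. Thus every ball of radius $\sigma/8$ meets at most $C$ of the supports. With $\chi$ as in the previous proof, $\psi_j=\chi(\sum\phi_a)$ is smooth, equals $1$ on $V_j$, vanishes outside $V_{j+1}$, and satisfies
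$$|\nabla\psi_j|\le C2^j,\qquad|\Delta\psi_j|\le C4^j.$$

Define $w=\log2\cdot\sum_{j\ge0}(1-\psi_j)$. On $V_0$ we have $w=0$, and near $V_0$ only the term $j=0$ can be nonzero. If $x\in V_{k+1}\setminus V_k$, then $\psi_j(x)=0$ for $j<k$ and $\psi_j(x)=1$ for $j>k$. So both $u(x)$ and $r(x)$ lie in $[2^{-k-1},2^{-k}]$. Near $x$ the sum is finite, and only $\psi_k$ and $\psi_{k+1}$ can be nonconstant. This proves \eqref{eq-w}.
\end{proof}

The Hessian of $w$ is not controlled. The next identity shows that it is not needed.

\begin{lemma}\label{lem-ricci}
For any smooth $w$, the Ricci tensor of $g_\epsilon=e^{2w}g+\epsilon^2e^{-2(n-2)w}d\theta^2$ has no mixed terms, and
\begin{align*}
\Ric_{g_\epsilon}|_{TW}&=\Ric_g-(\Delta w)g-(n-1)(n-2)\,dw\otimes dw,\\
\Ric_{g_\epsilon}(e,e)&=(n-2)e^{-2w}\Delta w,
\end{align*}
where $e$ is a unit vector tangent to the circle and $\Delta=\Delta_g$.
\end{lemma}

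\begin{proof}
Let $h=e^{2w}g$ and $\varphi=\epsilon e^{-(n-2)w}$. The warped product $h+\varphi^2d\theta^2$ has Ricci tensor $\Ric_h-\varphi^{-1}\nabla_h^2\varphi$ on $TW$, Ricci curvature $-\varphi^{-1}\Delta_h\varphi$ along the circle, and no mixed terms. The formulas for a conformal change read
\begin{align*}
\Ric_h&=\Ric_g-(n-2)(\nabla^2w-dw\otimes dw)-\bigl(\Delta w+(n-2)|\nabla w|^2\bigr)g,\\
\nabla^2_hw&=\nabla^2w-2\,dw\otimes dw+|\nabla w|^2g.
\end{align*}
The second one gives
$$\varphi^{-1}\nabla_h^2\varphi=-(n-2)\bigl(\nabla^2w+|\nabla w|^2g\bigr)+n(n-2)\,dw\otimes dw.$$
Subtracting this from $\Ric_h$ yields the first identity, and taking its $h$-trace yields the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-completion}]
Rescale so that $\delta=1$. Take $r,w,u$ from Lemma \ref{lem-w}, and put $h=u^{-2}g$. The $g$-ball $\bar B_{r(x)/2}(x)$ is compact, and $u\le3r(x)$ on it. A curve from $x$ that leaves it has $h$-length at least $1/6$. So all $h$-balls of radius $1/6$ are relatively compact, and $h$ is complete. Since the circle is compact, $g_\epsilon$ is complete as well.

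By the definition of $r_W$ and \eqref{eq-w},
$$\Ric_g\ge-(n-1)r^{-2}g\ge-4(n-1)h,\qquad|\Delta w|\,g\le Ch,\qquad dw\otimes dw\le Ch.$$
Lemma \ref{lem-ricci} now gives $\Ric_{g_\epsilon}\ge-Cg_\epsilon$, which proves (1).

Let $(\widehat W,\hat h)$ be a connected Riemannian cover of $(W,h)$. The lift of $g_\epsilon$ to $\widehat W\times S^1$ is complete and has the same Ricci bound. The slice $\widehat W\times\{0\}$ is $\pi\epsilon$-dense. It is a distance-preserving copy of $(\widehat W,\hat h)$, because the projection onto it does not increase lengths. By \eqref{eq-BG}, in the original scale,
\begin{equation}\label{eq-pack}
\Pack_\sigma\bigl(B_R(x,\hat h)\bigr)\le C(\delta/\sigma)^{n+1}e^{CR/\delta}\qquad(x\in\widehat W,\ 0<\sigma\le\delta).
\end{equation}
This gives precompactness. If a sequence $(\widehat W_i,\hat h_i,x_i)$ converges, then the manifolds $\widehat W_i\times S^1$ with $\epsilon=1/i$ have the same limit. This proves (2).
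\end{proof}

\section{Gromov-Hausdorff precompactness without a collar}\label{sec-domains}

In this section we prove Theorems \ref{thm-main} and \ref{thm-boundary}. We will use the following consequence of the definition of $\partial W$. If $x\in W^\circ$, then a path in $M$ starting at $x$ and shorter than $\rho(x)$ stays in $W^\circ$. Moreover, geodesics from $x$ exist up to length $\rho(x)$, so closed balls at $x$ of smaller radius are compact.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $\delta(t)=\min\{t/2,\sqrt{(n-1)/\kappa(t/2)}\}$. If $V$ is a component of $W^\circ$, then $r_V\ge\delta(t)$ on $V\cap W_t^\circ$. Applying Theorem \ref{thm-completion} with $\delta(t)$ to every component, we obtain a metric $h_t\ge g$ on $W^\circ$ that equals $g$ on $W_t^\circ$.

(1) Assume (A), and let $R,\sigma>0$. Choose $t\le t_0$ with $s(t)<\sigma$. By (U), every point of $B_R(p,W)$ is within $\sigma$ of $E=W_t^\circ\cap B_{R+\sigma}(p,W)$. Split $E$ into at most $N$ sets as in (A). Each of them lies in one component of $W^\circ$ and has $h_{1/N}$-diameter at most $N$. Since $d_W\le d_{h_{1/N}}$, \eqref{eq-pack} bounds $\Pack_\sigma(E,d_W)$ independently of $W$. So $B_R(p,W)$ is covered by a bounded number of $2\sigma$-balls, and $\mathcal D$ is precompact.

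Conversely, if $\mathcal D$ is precompact, then $B_R(p,W)$ is covered by a bounded number of balls of radius $t/4$. Two points of $W_t^\circ$ in the same ball are joined by a path shorter than $t/2$, and this path lies in $W^\circ_{t/2}$. Hence (A) holds.

(2) Let $(W_i,p_i)$ converge to $(X,p)$. After passing to a subsequence, the $1$-Lipschitz functions $\min\{1,\rho_i\}$ converge to a function $\rho_\infty$ on $X$. The set $X^\circ=\{\rho_\infty>0\}$ is open, and it is dense by (U).

Let $x\in X^\circ$, choose $t>0$ with $\rho_\infty(x)>2t$, and let $x_i\to x$. For large $i$ we have $B_t(x_i,W_i)\subset(W_i)_t^\circ$, where $h_t=g$. Hence the closed ball of radius $t/4$ at $x_i$ is the same metric space for $d_{W_i}$ as for $d_{h_t}$. Let $V_i$ be the component of $W_i^\circ$ containing $x_i$. By Theorem \ref{thm-completion}, a subsequence of $(V_i,h_t,x_i)$ converges to a Ricci-limit space $(Y,y)$ of complete $(n+1)$-manifolds. Thus $\bar B_{t/4}(x,X)$ is isometric to $\bar B_{t/4}(y,Y)$.

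(3) Assume (C), and let $M'=B_{r_0}(W,M)$. Then $r_{M'}\ge\delta$ on $W$. Theorem \ref{thm-completion} gives a metric $h\ge g$ on $M'$ that equals $g$ on $W$, so that $B_{R'}(p,W)\subset B_{R'}(p,h)$ for every $R'$.

Take $R'=R+s(t)+t$, and let $E$ be a maximal $t$-separated subset of $W_t^\circ\cap B_{R'}(p,W)$ for $d_W$. By the observation opening this section, $E$ is also $t$-separated for $d_M$. By \eqref{eq-pack}, it is covered by at most $Ce^{CR'/\delta}$ balls of $h$-radius $\delta/10$. Suppose that distinct $x,y\in E$ lie in one of these balls. Then $t\le d_M(x,y)<\delta/5$, and in $M$ we have
$$B_{t/2}(y)\subset B_{3\delta/10}(x)\subset B_{\delta/2}(y).$$
By the Bishop-Gromov inequality on the balls $B_{\delta/2}(y)$, there are at most $C(\delta/t)^n$ such $y$ for each $x$. Finally, by (U) the $d_W$-balls of radius $s(t)+2t$ centered in $E$ cover $B_R(p,W)$. This proves the estimate. It implies precompactness, and hence (A).
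\end{proof}

For manifolds with boundary we verify (A) by integrating the Riccati equation. This way of controlling Jacobi fields under a lower Ricci bound is familiar from work of Brocks and of Dai-Wei; see \cite{DW}.

\begin{proof}[Proof of Theorem \ref{thm-boundary}]
Regard $M$ as a domain in any extension across its boundary, and put $b=i_0/3$. Moving along normal geodesics shows that (U) holds with $s(t)=t$ and $t_0=b$. On $\{\rho<i_0\}$ the function $\rho$ is smooth, and $g=d\rho^2+g_\rho$. Along a normal geodesic $\gamma$, the function $m=\Delta\rho$ satisfies
$$m'+|\nabla^2\rho|^2=-\Ric(\gamma',\gamma')\le n-1,\qquad m(0)=-H\le\lambda.$$
The function $\rho+d(\gamma(2b),\cdot)$ has a minimum at $\gamma(b)$. So Laplacian comparison gives $m(b)\ge-(n-1)\coth b$, and
$$\int_0^b|\nabla^2\rho|^2\le Q:=\lambda+(n-1)(b+\coth b).$$
Since $\partial_\rho g_\rho=2\nabla^2\rho$, the Cauchy-Schwarz inequality shows that $g_b\le L^2g_t$ for $0\le t\le b$, where $L=e^{\sqrt{bQ}}$. Hence the retraction of $M$ onto $\{\rho\ge b\}$ along normal geodesics multiplies lengths by at most $L$. Any two points of $M_t^\circ\cap B_R(p,M)$ are therefore joined in $\{\rho\ge\min\{t,b\}\}$ by a path of length at most $2b+2RL$. So (A) holds with a single set, and Theorem \ref{thm-main} applies.
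\end{proof}

\section{Precompactness of covering spaces in the original metric}\label{sec-covers}

To prove Theorem \ref{thm-subdomain} we imitate the conformal factor by small obstacles, which force a path to make detours as it approaches the boundary. Labyrinths serve a similar purpose in the work of Jorge-Xavier \cite{JX} on minimal surfaces. Here we also need the detours to be uniformly bounded on every scale. For this reason the obstacles are taken to be round balls of an auxiliary metric.

\begin{proof}[Proof of Theorem \ref{thm-subdomain}]
Rescale so that $\delta=1$, and let $h=u^{-2}g$ and $w=-\log u$ be as in Sec.~\ref{sec-completion}. Smoothing the distance function \cite{GW}, choose a smooth $f$ with $|f-d_h(p,\cdot)|\le1$ and $|df|_h\le2$. Then $f$ is proper. Put
$$g'=g+df\otimes df,\qquad\text{so that}\qquad g\le g'\le5h.$$
Distances, balls and gradients refer to $g$, and primes refer to $g'$. Note that $d'(x,y)\ge\max\{d(x,y),|f(x)-f(y)|\}$.

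\emph{Step 1: the obstacles.} Let $k=k(n)$ be the largest size of a $1/200$-separated set in a ball of radius $20$ in $\R^n$, and let $m=10(k+1)$. For an integer $j\ge1$ consider the compact sets
$$L_j=\{2j\le f\le2j+1\},\qquad G_j=\{x\in L_j:|\nabla f|(x)\ge99m\}.$$
By compactness and the implicit function theorem, we can choose $\eta=\eta_j>0$ so small that the following hold for all $x\in L_j$, and so that $q=1/(m\eta)$ is an integer.
\begin{itemize}
\item[(a)] The exponential maps of $g$ and $g'$ at $x$ are diffeomorphisms on the balls of radius $100\eta$, and distort lengths there by a factor of at most $2$.
\item[(b)] The oscillation of $|\nabla f|$ on $B_\eta(x)$ is at most $1$.
\item[(c)] If $x\in G_j$, then any $y,z\in B_\eta(x)$ with $f(y)=f(z)$ are joined in their level set by a path of length at most $2d(y,z)$. In particular $d'(y,z)\le2d(y,z)$.
\end{itemize}

Let $c_l=2j+lm\eta$ for $0\le l\le q$. For $l<q$ choose a maximal $\eta/100$-separated subset $S_l$ of $G_j\cap\{f=c_l\}$. By (a), each point of $S_l$ has fewer than $k$ others at distance less than $20\eta$. So we can color $S_l$ with the colors $1,\dots,k$ in such a way that each color class is $20\eta$-separated.

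Move each $x\in S_l$ of color $i$ along the flow of $\nabla f/|\nabla f|^2$ for time $10i\eta$. By (b), it arrives at a point $z_x$ with
\begin{equation}\label{eq-centers}
d(x,z_x)\le\eta/98,\qquad f(z_x)=c_l+10i\eta\in[c_l+10\eta,c_{l+1}-10\eta].
\end{equation}
For two of these points, either the values of $f$ differ by at least $10\eta$, or they come from one color class of one $S_l$ and are at least $19\eta$ apart. So the balls $B'_{3\eta}(z_x)$ are disjoint and lie in $L_j$.

Let $U$ be the complement in $W$ of all the open balls $B'_\eta(z_x)$, for all $j$. They form a locally finite family of smooth balls with disjoint closures. Since $n\ge3$, the set $U$ is connected, and $\pi_1(U)\to\pi_1(W)$ is an isomorphism by van Kampen's theorem. By (b), $|\nabla f|\ge99m-2$ on the removed balls, whereas $|\nabla f|\le2$ on $\{r_W\ge1\}$. This proves (1). In particular, every connected cover $\widehat U$ of $U$ is the preimage of $U$ in a connected cover $\widehat W$ of $W$.

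\emph{Step 2: an upper bound for distances.} The balls $B'_{3\eta}(z_x)$ lift isometrically to $\widehat W$. By (a), two points $y,y'$ on the boundary of a lifted obstacle are joined within that boundary by an arc of $g'$-length at most $2\pi d_{\hat g'}(y,y')$. A path in $\widehat W$ with endpoints in $\widehat U$ meets finitely many closed obstacles. Going along it, replace the part between the first entry into an obstacle and the last exit from it by such an arc. This shows that
\begin{equation}\label{eq-upper}
d_{\widehat U}\le2\pi\,d_{\hat g'}\le2\pi\sqrt5\,d_{\hat h}\qquad\text{on }\widehat U.
\end{equation}

\emph{Step 3: the cost of crossing a layer.} We claim that a path in $U$ from $\{f=c_l\}$ to $\{f=c_{l+1}\}$ has length at least $\eta/100$. Suppose that it is shorter, and let $y_0$ be its initial point. As $f$ increases by $m\eta$, we have $|\nabla f|>100m$ somewhere on the path. By (b), $y_0\in G_j$, so $d(y_0,x)<\eta/100$ for some $x\in S_l$. The path contains a point $y$ with $f(y)=f(z_x)$, and $d(y,z_x)<\eta/10$ by \eqref{eq-centers}. By (c), $y\in B'_\eta(z_x)$, which contradicts $y\in U$.

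Summing over $l$, we see that a path in $U$ that crosses $L_j$ has length at least $q\eta/100=1/(100m)$. This bound depends only on $n$.

\emph{Step 4: conclusion.} Let $\gamma$ be a path in $U$ starting at $p$ and shorter than $R$. By Step 3, $f\le200mR+3$ along $\gamma$, and so $d_h(p,\cdot)\le200mR+4$ there. We have $w(p)=0$, and $|dw|_h\le C$ by \eqref{eq-w}. Hence $w\le C(R+1)$ along $\gamma$, and the $h$-length of $\gamma$ is less than $R'=Re^{C(R+1)}$. Lifting paths gives
$$B_R(\hat p,\widehat U)\subset B_{R'}(\hat p,\hat h).$$
Together with \eqref{eq-upper} and \eqref{eq-pack}, this bounds $\Pack_\sigma(B_R(\hat p,\widehat U))$ in terms of $n,R,\sigma$, which proves (2). Since $U$ is closed in $W$ and $h$ is complete, the same inclusion and \eqref{eq-upper} show that $(U,d_U)$ is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-balls}]
Let $W=B_{r_2}(p)$, $B=B_{r_1}(p)$ and $\delta=\min\{1,r_2-r_1\}$. Then $r_W\ge\delta$ on $B$.

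For (1), apply Theorem \ref{thm-completion}. By \cite[Proposition 3.6]{FY}, a convergent sequence of pointed proper length spaces with closed groups of isometries has an equivariantly convergent subsequence. The limit group is a closed subgroup of the isometry group of a Ricci-limit space, and the latter is a Lie group by Colding-Naber \cite{CN}.

For $n\ge3$, (2) follows from Theorem \ref{thm-subdomain}. For $n=2$ we fill in the holes of $B$. If $W$ is compact, take $U=W$ and use Gromov's theorem. Otherwise the universal cover $\pi:\widetilde W\to W$ is a topological plane. Let $F$ be the union of the noncompact components of $W\setminus B$, and let $U=W\setminus F$. The set $U$ is open, because a compact component of the locally compact space $W\setminus B$ has a compact, relatively open neighborhood.

A path that avoids $B$ stays in one component of $W\setminus B$. So a path from a point of $U$ must meet $B$ before it reaches $F$ or leaves every compact subset of $W$. It follows that $U$ is connected and that $r_W\ge\delta$ on $U$. Let $t\le t_0=\min\{r_1,\delta\}/4$ and $x\in U$. If $B_{2t}(x)\not\subset U$, then a path in $U$ shorter than $2t$ joins $x$ to $B$. Moving on toward $p$ by at most $2t$, we reach a point $y$ with $B_{2t}(y)\subset B$. These properties lift to $\widetilde W$. Thus a component $\widehat U$ of $\pi^{-1}(U)$ satisfies (C) with $r_0=\delta/2$ and (U) with $s(t)=4t$, and such components are precompact by Theorem \ref{thm-main}.

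It remains to see that $\widehat U$ is simply connected. Let $D\subset\widetilde W$ be the closed disc bounded by a simple closed curve in $\widehat U$. The set $D\cap\pi^{-1}(F)$ is compact and relatively open in $\pi^{-1}(F)$. So its image is compact and relatively open in $F$. Since $F$ has no compact component, this image is empty, and $D\subset\widehat U$. A plane domain with this property is simply connected. Hence $\widehat U$ is the universal cover of $U$.
\end{proof}

\end{document}
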